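\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\game}{\mathcal G}
\newcommand{\Prob}{\mathcal P}
\newcommand{\Exp}{\mathcal E}
\newcommand{\blank}{\mathord{?}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof that Reachability in Countable\\ Stochastic Games Requires Infinite Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit a theorem of Kiefer, Mayr, Shirmohammadi and Totzke on countable turn-based stochastic reachability games. It says that Maximizer may be able to win almost surely from every state, although no randomized strategy with a step counter and finite private memory guarantees him a positive winning probability.

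We give a short, self-contained proof. It uses a single game, a Big Match with many counters in which Maximizer announces a stake for every counter at once. His winning strategy is verified by comparing two expectations. The lower bound is one induction, in which Minimizer plays deterministically and never has to guess the memory mode.
\end{abstract}

\section{Introduction}

We consider zero-sum stochastic games~\cite{Shapley} in which two players, Maximizer and Minimizer, take turns on a countable graph. The \emph{strategy complexity} of an objective describes how much memory and randomization a player needs in order to play well. Two standard resources are a \emph{step counter}, which tells the player the current time, and a finite memory. The memory is \emph{private} if the opponent cannot observe it.

\subsection*{The Reachability Objective}

In a reachability game Maximizer wants the play to visit a target state. If the graph is finite, then both players can play optimally without memory~\cite{Condon}. On countable graphs, memoryless $\eps$-optimal Maximizer strategies still exist if Minimizer is passive~\cite{Ornstein} or if the action sets are finite~\cite{Secchi}. In the latter case the strategy may have to depend on the start state. Nowak and Raghavan~\cite{NR} showed this for concurrent games with the \emph{Big Match on $\N$}, a one-counter relative of the Big Match~\cite{Gillette,BF}.

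Kiefer, Mayr, Shirmohammadi and Totzke discovered that Maximizer needs far more once Minimizer has infinite action sets.

\begin{theorem}[{\cite[Theorem~2 and Section~7]{KMST}}]\label{thm:main}
Some countable turn-based game, with initial state $s_0$ and target state $f$, satisfies all of the following.
\begin{enumerate}
\item Each Maximizer state has at most two successors.
\item From each state, some Maximizer strategy reaches $f$ with probability~$1$ against all Minimizer strategies.
\item Given any randomized Maximizer strategy with a step counter and finite private memory, and any $\eps>0$, Minimizer can ensure that $f$ is reached from $s_0$ with probability at most~$\eps$.
\end{enumerate}
\end{theorem}

The original proof is the only one we know of; later papers~\cite{KMSTmemoryless,KMSTbuchi} quote the result. That proof makes the Big Match on $\N$ turn-based, adds restarts to defeat memoryless strategies, adds delays to defeat the step counter, and then nests the game inside itself once for each memory mode. Maximizer's side rests on the analysis of the Big Match on the integers in~\cite{FLS} and on a finite-horizon approximation. On Minimizer's side, the obstacle is that Maximizer reveals his move in the outer game only after finishing an inner game. To overcome it, the proof optimizes over Minimizer's strategies in the inner game, lets her guess the private mode at random, and converts a strategy that avoids certain forbidden modes into one with fewer modes.

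\subsection*{Our Contribution}

We prove Theorem~\ref{thm:main} from first principles, using a game in which this obstacle does not arise. The nested games are replaced by a row of counters, and in every round Maximizer announces a stake for \emph{all} counters before Minimizer chooses which one to move. She can therefore react to what she sees. The induction concerns sets of announcements, while Maximizer's strategy stays fixed. We only count the modes that choose from a given set with probability more than $1/2$. Memoryless and Markov strategies need no separate treatment. Maximizer's side is also elementary: he keeps the stake of each counter constant for as long as that counter exists.

Several ingredients are due to earlier authors. The case distinction between summable and non-summable stakes comes from~\cite{NR}. From~\cite{KMST} we take the announcement of stakes through a chain of binary choices, the restarts, the delays, and the plan of eliminating one memory mode per level of the Big Match.

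\section{Preliminaries and Notations}

\subsection*{Turn-based Games}

Let $\N=\{0,1,2,\dots\}$. A \emph{game} is a countable directed graph in which every state has a successor. Each state belongs to Maximizer, belongs to Minimizer, or is random. In each step the owner of the current state selects a successor. At a random state the successor is drawn from a fixed distribution. A \emph{strategy} assigns a distribution over successors to each finite path that ends in a state of the player. We write $\Prob$ and $\Exp$ for the probability and expectation induced by a start state and a pair of strategies.

\subsection*{Memory-based Strategies}

A Maximizer strategy with a \emph{step counter and $k$ private modes} maintains a mode from a set of size~$k$. Its randomized choice of successor depends only on the current state, time and mode. After each step the mode is updated at random, depending only on these three data and on the transition taken. Minimizer observes the states but not the modes.

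For a fixed such strategy, $\Prob_{s,t,m,\pi}$ denotes the measure obtained by starting in state $s$ at time $t$ in mode $m$, against the Minimizer strategy $\pi$. Conditioned on any finite past, including the past modes, the rest of a play has a distribution of this form. Hence a bound that holds for every initial mode may also be applied in the middle of a play.

\section{The Big Match with Many Counters}

A \emph{position} of length $d\ge1$ is a word $x=x_d\cdots x_1\in\N^d$. We call $x_i$ the value of \emph{counter}~$i$, so counters are numbered from the right. A \emph{pattern} is a nonempty word $u\blank^i$, where $u$ is a word over $\N$, the symbol $\blank$ is a blank, and $i\ge0$. Thus positions are the patterns without blanks.

A \emph{bet} of length $d$ is a vector $p=(p_d,\dots,p_1)$ in the countable set $B_d=\{2^{-1},2^{-2},\dots\}^d$. We call $p_i$ the \emph{stake} on counter~$i$. For each $d$, fix an enumeration of $B_d$ indexed by $\N$.

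\begin{definition}\label{def:game}
The game $\game$ has initial state $s_0$ and an absorbing target state $f$. Below, $x$ ranges over positions, $d$ is the length of $x$, and $p\in B_d$. Minimizer owns $s_0$, the patterns and the states $[x,p]$. Maximizer owns $f$ and the states $(x,j)$ for $j\in\Z$. The transitions are as follows.
\begin{description}
\item[Filling.] From $s_0$ Minimizer moves to any pattern that consists of blanks only. From $u\blank^i$ with $i\ge1$ she moves to $un\blank^{i-1}$ for any $n\in\N$.
\item[Delaying.] From $x$ she moves to $(x,j)$ for any $j\le0$.
\item[Betting.] From $(x,j)$ Maximizer moves to $(x,j+1)$. If $j\ge0$, he may instead \emph{bet} the $j$-th element $p$ of $B_d$, by moving to $[x,p]$.
\item[Raising or lowering.] From $[x,p]$ Minimizer moves to a random state $[x,p,i,+]$ or $[x,p,i,-]$ with $1\le i\le d$. We say that she \emph{raises} or \emph{lowers} counter $i$, respectively. Lowering requires $x_i>0$. The play continues according to this table.
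\[
\begin{array}{c|c|c}
 & \text{with probability } p_i & \text{with probability } 1-p_i\\ \hline
\text{raise} & f & x_d\cdots x_{i+1}\,(x_i+1)\,\blank^{i-1}\\
\text{lower} & s_0 \text{ (a \emph{restart})} & x_d\cdots x_{i+1}\,(x_i-1)\,\blank^{i-1}
\end{array}
\]
\end{description}
\end{definition}

So moving a counter \emph{erases} the counters to its right, and a restart erases all counters. For example, at position $4\,7\,5$, raising counter $2$ leads to $f$ or to $4\,8\,\blank$, while lowering it leads to $s_0$ or to $4\,6\,\blank$. The delay lets Minimizer arrive in $(x,0)$ at any sufficiently late time she likes.

\begin{lemma}\label{lem:max}
From every state of $\game$, Maximizer has a strategy that reaches $f$ almost surely against every Minimizer strategy.
\end{lemma}

\begin{proof}
By betting at the first opportunity, Maximizer forces the play from any state into $f$, $s_0$ or a pattern. So we may assume that the play starts in $s_0$ or in a pattern.

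Maximizer attaches a stake to each counter. Counters that have a value in the start state get stake $1/2$. A counter that is filled with the value $n$ in step $t\ge1$ gets stake $2^{-t-n}$. A counter keeps its stake until it is erased. At every position Maximizer bets the current stakes.

Fix a Minimizer strategy. For a play, let $U$ be the sum of the stakes $p_i$ over all raises, let $D$ be the corresponding sum over all lowerings, and let $R$ be the number of restarts.

Consider the lifetime of a counter, from the moment it receives a stake $q$ until it is erased, if ever. Let $n$ be its initial value. Since values are nonnegative, the counter is lowered at most $n$ more times than it is raised. Hence it contributes to $D$ at most its contribution to $U$ plus $nq$. Each step fills at most one blank, and $n2^{-t-n}\le2^{-t}$. Summing over all lifetimes gives
\[
D\le U+c,
\]
where the constant $c$ is $1$ plus half the sum of the values in the start state.

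A raise leads to $f$ with probability equal to its stake, and $f$ is entered at most once. Thus $\Exp U\le1$. Likewise, a lowering causes a restart with probability equal to its stake, so $\Exp R=\Exp D\le1+c$. It follows that $U$, $D$ and $R$ are almost surely finite.

It remains to see that every play with finite $U$, $D$ and $R$ visits $f$. Otherwise, counters are moved infinitely often. After the last restart the number of counters is fixed, so there is a largest $i$ such that counter $i$ is moved infinitely often. From some time on this counter is never erased. Its stake is then a positive constant, and so $U+D=\infty$, a contradiction.
\end{proof}

\section{No Good Strategies with a Step Counter and Finite Memory}

Throughout this section we fix a Maximizer strategy $\sigma$ with a step counter and $k$ private modes, and we let $d=k+1$.

\begin{definition}\label{def:favor}
Let $A\subseteq B_d$, $x\in\N^d$ and $t\in\N$. A mode $m$ \emph{favors} $A$ at position $x$ and time $t$ if, when $\sigma$ is started in state $(x,0)$ at time $t$ in mode $m$, then with probability more than $1/2$ Maximizer makes a bet and his first bet lies in $A$. Let $F(x,t,A)$ be the set of these modes.

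Let $W(A)$ be the event that the play visits $f$ and all its bets lie in $A$.
\end{definition}

Minimizer has no move between $(x,0)$ and the next bet, so $F(x,t,A)$ does not depend on her strategy. Clearly, $A'\subseteq A$ implies $F(x,t,A')\subseteq F(x,t,A)$.

The next lemma says that if fewer than $i$ modes favor $A$, then $i$ counters are enough to stop Maximizer from winning with bets from $A$. Intuitively, if all these modes put large stakes on counter $i$, then Minimizer lowers it until a restart occurs. Otherwise, some mode does not favor large stakes. She then plays on the remaining $i-1$ counters until she sees a small stake on counter $i$, at which point she can raise it at little risk.

\begin{lemma}\label{lem:min}
Let $1\le i\le d$, $u\in\N^{d-i}$ and $A\subseteq B_d$. Suppose that for some $T\in\N$,
\begin{equation}\label{eq:hyp}
|F(x,t,A)|<i\qquad\text{for all } t\ge T \text{ and all } x\in u\N^i .
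\end{equation}
Then for every $\eps\in(0,1)$ and every start time $t_0$, Minimizer has a deterministic strategy $\pi$ from $u\blank^i$ such that
\begin{itemize}
\item[(a)] every position visited lies in $u\N^i$, and
\item[(b)] $\Prob_{u\blank^i,t_0,m,\pi}(W(A))\le\eps$ for every mode $m$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $i$. For $\theta\in[0,1]$ let $A_\theta=\{p\in A\mid p_i\ge\theta\}$. For $n\in\N$, call $\theta$ \emph{$n$-enforceable} if for infinitely many $t$ there is a position $x\in un\N^{i-1}$ with
\begin{equation}\label{eq:enforce}
F(x,t,A_\theta)=F(x,t,A).
\end{equation}
By monotonicity of $F$, the $n$-enforceable numbers form a subinterval of $[0,1]$ that contains $0$. Let $\theta_n$ be its supremum. Then $\theta_n/2$ is $n$-enforceable.

If $i=1$, then both sides of \eqref{eq:enforce} are empty for $t\ge T$, so $\theta_n=1$ for all $n$. Hence the base case is covered by Case~1, which does not use the induction hypothesis.

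\medskip\noindent
\emph{Case 1: $\sum_n\theta_n=\infty$.}
For each $r\ge1$ choose $N_r\ge1$ such that
\begin{equation}\label{eq:product}
\prod_{n=1}^{N_r}\Bigl(1-\frac{\theta_n}{4}\Bigr)\le\eps\,2^{-r}.
\end{equation}
This is possible because $1-a\le e^{-a}$.

Minimizer plays a sequence of \emph{descents}. She begins the $r$-th descent by moving to $uN_r\blank^{i-1}$, which she can do both from $u\blank^i$ and from $s_0$. At the pattern $un\blank^{i-1}$ with $n\ge1$, she picks a sufficiently late time $t$ and a position $x\in un\N^{i-1}$ that satisfy \eqref{eq:enforce} for $\theta=\theta_n/2$. She fills the blanks and delays so that the play is in $(x,0)$ at time $t$. She answers any bet by lowering counter $i$. After a restart she begins the next descent. If counter $i$ reaches $0$, we call the descent \emph{complete}. From then on she always raises counter $i$, filling and delaying arbitrarily. This strategy satisfies~(a).

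Consider the round of a descent in which counter $i$ has value $n\ge1$. Whatever the mode $m$ at $(x,0)$ is, the probability that Maximizer makes a bet in $A$ and no restart follows in this round is at most $1-\theta_n/4$. Indeed, if $m$ does not favor $A$, then this probability is at most $1/2$. If $m$ favors $A$, then by \eqref{eq:enforce} it favors $A_{\theta_n/2}$, so a restart occurs with probability at least $\frac12\cdot\frac{\theta_n}{2}$.

By \eqref{eq:product}, the probability that the $r$-th descent takes place and is completed with all its bets in $A$ is at most $\eps2^{-r}$. The target can only be reached by a raise, and Minimizer raises only after a complete descent. Summing over $r$ gives~(b).

\medskip\noindent
\emph{Case 2: $\sum_n\theta_n<\infty$.}
Here $i\ge2$. Let $\eta_n=\theta_n+2^{-n}$ and choose $N\ge1$ such that
\begin{equation}\label{eq:sum}
\sum_{n\ge N}(\eta_n+2^{-n})\le\eps .
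\end{equation}
Let $n\ge N$. Since $\theta_n<\eta_n<1$, the number $\eta_n$ is not $n$-enforceable. So for all sufficiently large $t$ we have
\[
F(x,t,A_{\eta_n})\subsetneq F(x,t,A)\qquad\text{for all }x\in un\N^{i-1},
\]
and by \eqref{eq:hyp} the smaller set has fewer than $i-1$ elements. Thus the induction hypothesis applies to $i-1$, the word $un$ and the set $A_{\eta_n}$.

Minimizer moves to $uN\blank^{i-1}$ and plays in \emph{phases} $n=N,N+1,\dots$. Phase $n$ starts at $un\blank^{i-1}$. In it she follows the strategy $\pi_n$ that the induction hypothesis provides for error $2^{-n}$ and the current time, until Maximizer makes a bet outside $A_{\eta_n}$. If he does, she closes the phase by raising counter $i$. By property (a) of $\pi_n$, the position at that moment begins with $un$. So the raise leads either to $f$ or to $u(n+1)\blank^{i-1}$, where phase $n+1$ starts. This strategy satisfies~(a).

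A play in $W(A)$ can reach $f$ during phase $n$ in two ways.
\begin{itemize}
\item All bets of the phase lie in $A_{\eta_n}$. By property (b) of $\pi_n$, reaching $f$ in this way has probability at most $2^{-n}$.
\item The target is reached by the closing raise, after a bet $p\in A\setminus A_{\eta_n}$. Then $p_i<\eta_n$, so this has probability at most $\eta_n$.
\end{itemize}
Summing over $n$ and using \eqref{eq:sum} gives~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the game $\game$ of Definition~\ref{def:game}. It is countable and satisfies item~1 by construction. Item~2 is Lemma~\ref{lem:max}.

For item~3, let $\sigma$ have $k$ modes and assume without loss of generality that $\eps<1$. Let $i=d=k+1$, let $u$ be the empty word, and let $A=B_d$. Condition \eqref{eq:hyp} holds because there are only $k$ modes. Minimizer moves from $s_0$ to $\blank^d$ and then follows the strategy of Lemma~\ref{lem:min} for $t_0=1$. By (a), all bets lie in $B_d$, so every play that visits $f$ belongs to $W(B_d)$. By (b), this event has probability at most~$\eps$.
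\end{proof}

\begin{remark}
The game can be made acyclic, apart from the loop at $f$, by pairing every other state with a time stamp that increases in each step. Items~1 and~2 are unaffected. If the play starts in $s_0$ with stamp $0$, then the stamp only repeats the step counter, so item~3 is preserved too.
\end{remark}

\section{Conclusion and Outlook}

Theorem~\ref{thm:main} follows from two elementary lemmas about one game, and the proof shows what a finite memory lacks. Minimizer's strategy is built solely from the $k$ distributions over bets that the modes offer at each position and time. The estimates hold whichever of these distributions is used. So she would still succeed if Maximizer could consult the whole history to reset his mode at every visit to a state $(x,0)$. He loses because his repertoire of bets is bounded.

A natural next question, which we do not address, is how fast the number of modes must be allowed to grow with time so that $\eps$-optimal strategies exist in all countable turn-based reachability games.

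\end{document}
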